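# Newtonian mechanics is free: the McLachlan–Murua conjecture and the N-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan and Murua conjectured that the Poisson brackets of the Euclidean kinetic energy and an arbitrary potential satisfy no identities except those forced by their degree in the momenta. We prove this conjecture for any number of potentials, together with its quantum analogue. We then show that the potential need not be arbitrary. Each gravitational, Coulomb or Lennard-Jones $N$-body problem satisfies no further identity of length at most $2N-2$. We also give a complete irredundant list of the identities. As a consequence, a splitting method of order $r$ on a single $N$-body problem with $N>\lceil r/2\rceil$ has order $r$ on every mechanical system, classical or quantum.

## 1. Introduction

Let $T$ be a kinetic energy, quadratic in the momenta $p$, and let $V(q)$ be a potential. We use the bracket $\{f,g\}=f_p\cdot g_q-f_q\cdot g_p$. An iterated bracket with $a$ copies of $T$ and $k$ copies of $V$ has degree $a-k+1$ in $p$, so it vanishes if this number is negative. The first example is $\{V,\{V,\{V,T\}\}\}=0$.

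Such identities remove order conditions from splitting methods, and so lead to cheaper integrators [3, 6, 7]. Some classes of systems have further identities, and these are exploited in practice. Examples are cubic and quartic potentials [8] and the one-dimensional Vlasov–Poisson equation [9]. We ask whether Newton's equations, the Schrödinger equation or the $N$-body problem have further identities.

Let $\hat L$ be the real free Lie algebra on $A$ and finitely many letters $B_i$. The *length* of a bracket is its number of letters. Its *weight* is the number of letters $A$ minus the number of letters $B_i$. Let $\mathcal I$ be the ideal generated by all brackets of weight at most $-2$, and put
$$L=\hat L/\mathcal I .$$
With one letter $B$, this is the *Lie algebra of classical mechanics* $L_{\mathfrak P}(A,B)$ of [1, 2]. Their "order" is our length, and their "degree" is our weight plus one. A bracket of length $n$ that is nonzero in $L$ has at most $\lceil n/2\rceil$ letters $B_i$.

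For $u\in L$, let $u(T;V)$ be the function obtained by substituting $T$ for $A$ and potentials $V_i$ for the $B_i$. Define the operator $u(\frac12\Delta;V)$ in the same way using commutators, where $\Delta$ is the Laplacian of the kinetic metric. An element of weight $w$ gives an operator of order at most $w+1$, whose symbol of that order is $u(T;V)$. In particular both substitutions are well defined on $L$.

### Previous results

McLachlan and Murua [1], correcting McLachlan and Ryland [2], determined the structure of $L$ for one potential. They showed that the dimension $c_n$ of its length-$n$ part grows at the exponential rate $1.8249\ldots$. They also showed that there are no further identities if $T$ ranges over all position-dependent quadratic forms.

For $T=\frac12p\cdot p$ they left this as a conjecture [1, Conjectures 1 and 2]. Their evidence was a comparison of dimensions with the tree expansion of [5], and injectivity on the weight $-1$ part and on its bracket with $A$. The latter follows from a theorem of Bergeron and Loday [4]. The corresponding statement for Schrödinger operators is quoted in recent work [10], but in [1] it is conditional on the conjecture. I know of no later proof of either statement.

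### New results

**Theorem 1.** *Let $u\in L$ be nonzero, with at most $k$ letters $B_i$ in each term, where $k\ge1$. On any Riemannian manifold of dimension at least $k$ there are smooth potentials such that $u(T;V)\ne0$ and $u(\frac12\Delta;V)\neq0$. On Euclidean space they can be taken to be polynomials. In particular, the McLachlan–Murua conjecture holds.*

The remaining theorems concern one letter $B$. By an *$N$-body problem* we mean
$$T=\sum_i\frac{|p_i|^2}{2m_i},\qquad V=\sum_{i<j}g_{ij}\,\phi(|q_i-q_j|),\qquad q_i\in\mathbb R^3 .$$
Here the masses $m_i>0$ and couplings $g_{ij}\ne0$ are fixed, and $\phi(\rho)$ is a nonzero finite linear combination of powers $\rho^{-\gamma}$ with $\gamma>0$.

**Theorem 2.** *Fix any $N$-body problem. If $u\in L$ is nonzero and has fewer than $N$ letters $B$ in each term, then neither $u(T;V)$ nor $u(\frac12\Delta;V)$ vanishes identically on a nonempty open set. In particular, there is no identity outside $\mathcal I$ of length at most $2N-2$.*

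Call a finite tree *admissible* if every vertex has degree 1 or 3 and no automorphism reverses an edge. For each admissible tree $\tau$, delete one leaf and root the rest at its neighbour. Read the resulting binary tree as a product $x_\tau$ of copies of $B$ under the operation $x*y=[[A,x],y]$. The leaf and the order of the factors may be chosen arbitrarily.

**Theorem 3.** *Take one element $[B,x_\tau]$ for each isomorphism class of admissible trees.*

*(a) These elements minimally generate the ideal of all Lie identities between $\frac12p\cdot p$ and $V$ that hold for all $V$ in all dimensions.*

*(b) They also generate the ideal of all associative identities between the Euclidean operators $\frac12\Delta$ and $V$ that hold for all $V$ in all dimensions.*

A tree with $k$ leaves gives an identity of length $2k-2$. The numbers of generators of length $4,6,8,10,12,14$ are $1,0,1,1,2,2$. Every odd $k\geq3$ contributes, so no finite list suffices.

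For a splitting method write
$$\prod_j e^{a_jhA}e^{b_jhB}=\exp\Big(h(A+B)+\sum_{n\ge1}h^nE_n\Big),$$
where $E_n\in L$ has length $n$. The method has *order $r$* on a system if its Taylor series agrees with that of the exact flow through $h^r$. For Schrödinger equations these are formal series of differential operators.

**Theorem 4.** *For a splitting method, the following are equivalent.*

1. *$E_1=\dots=E_r=0$ in $L$.*
2. *It has order $r$ for all classical and quantum mechanical systems on all Riemannian manifolds.*
3. *It has order $r$ for $\ddot q=-\nabla V(q)$ on $\mathbb R^{\lceil r/2\rceil}$, for all polynomials $V$.*
4. *It has order $r$ for the Schrödinger equation on $\mathbb R^{\lceil r/2\rceil}$, for all polynomials $V$.*
5. *It has order $r$ for one classical or quantum $N$-body problem with $N>\lceil r/2\rceil$.*

*The $c_1+\dots+c_r$ scalar conditions in item 1 are independent: every value of $(E_1,\dots,E_r)$ is attained by some method.*

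For example, the Newtonian problem of the Sun and eight planets already imposes every order condition for kinetic–potential splitting through order 16.

**Method.** We construct derivations $D_i$ that lower the weight and send identities to identities. An extra identity of least weight would be killed by all of them. The main step, Theorem 8, uses the homology of $L$ to show that such an element must have weight $-1$. Lemma 9 excludes that case. Lemma 5 for one potential is due to [1], and Lemma 9 is equivalent to the theorem of [4]. We prove both, so the argument relies only on standard algebra.

## 2. Structure and homology of $L$

Let $X$ be the free commutative, nonassociative, nonunital algebra on the $B_i$, with product $*$. Its monomials form a basis.

Order the monomials first by their number of letters. Order the generators arbitrarily. Compare products $x_1*x_2$ with $x_1\ge x_2$ and the same number of letters lexicographically by $(x_1,x_2)$. Then
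$$x*y>x,\qquad y>z\ \Longrightarrow\ x*y>x*z. \tag{1}$$
Let $X'=\{x':x\in X\}$ be a second copy of the vector space $X$, and put $Y=\mathbb RA\oplus X'$.

**Lemma 5.** *As a vector space $L=X\oplus\mathfrak f$, where $X$ is the weight $-1$ part and $\mathfrak f$ is a subalgebra freely generated by $Y$. For $x,y\in X$,*
$$[x,y]=0,\qquad [A,x]=x',\qquad [x',y]=x*y. \tag{2}$$

*Proof.* Let $\tilde L$ be the Lie algebra generated by $Y\oplus X$ with relations (2). Its enveloping algebra is presented by the following rewriting rules, for monomials $x,y$:
$$xy\to yx\ \ (x>y),\qquad xA\to Ax-x',\qquad yx'\to x'y-x*y .$$
They terminate, since each resulting word is shorter or has fewer inversions.

The overlaps are $xyz$, $xyA$ and $xyz'$. The first resolves trivially. Both reductions of $xyA$ give $Ayx-x'y-y'x+x*y$, because $*$ is commutative. Both reductions of $xyz'$ give $z'yx-(z*x)y-(z*y)x$, up to commuting elements of $X$.

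By the diamond lemma [11], $U(\tilde L)$ is, as a vector space, the tensor algebra of $Y$ tensored with the symmetric algebra of $X$. So $Y$ generates a free Lie algebra $\mathfrak f$, and $X\oplus\mathfrak f$ embeds in $\tilde L$. This subspace is stable under $\operatorname{ad}Y$, hence under $\operatorname{ad}\mathfrak f$. Since $[X,X]=0$, it is a subalgebra, and so it equals $\tilde L$.

Give $A$, $X'$, $X$ the weights $1,0,-1$. Then $\tilde L$ has no weight below $-1$, so there is a homomorphism $L\to\tilde L$ fixing $A$ and the $B_i$. Conversely, the product $[[A,x],y]$ on the weight $-1$ part of $L$ is commutative by the Jacobi identity. This gives a homomorphism $\tilde L\to L$. Both algebras are generated by $A$ and the $B_i$, so the two maps are inverse. ∎

**Lemma 6.** *For $r\ge0$ the sequence*
$$0\to\Lambda^{r+1}X\xrightarrow{\ \iota\ }X\otimes\Lambda^rX\xrightarrow{\ \mu_r\ }\Lambda^rX$$
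*is exact, where*
$$\iota(x_0\wedge\dots\wedge x_r)=\sum_i(-1)^ix_i\otimes(x_0\wedge\dots\widehat{x_i}\dots\wedge x_r),$$
$$\mu_r(y\otimes x_1\wedge\dots\wedge x_r)=\sum_i x_1\wedge\dots\wedge(y*x_i)\wedge\dots\wedge x_r .$$

*Proof.* The case $r=0$ is trivial, so let $r\ge1$. Commutativity of $*$ gives $\mu_r\iota=0$.

The middle space has a basis of elements $y\otimes x_1\wedge\dots\wedge x_r$, with monomials $y$ and $x_1>\dots>x_r$. When $x_0>\dots>x_r$, exactly one term of $\iota(x_0\wedge\dots\wedge x_r)$ has its first factor larger than all the others. Hence $\iota$ is injective, and the basis elements with $y\le x_1$ span a complement of its image.

Order the basis of $\Lambda^rX$ lexicographically, listing factors in decreasing order. By (1), the leading term of $\mu_r(y\otimes x_1\wedge\dots\wedge x_r)$ is
$$(y*x_1)\wedge x_2\wedge\dots\wedge x_r .$$
When $y\le x_1$, this term determines $y,x_1,\dots,x_r$: split its largest factor. So $\mu_r$ is injective on the complement. ∎

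**Proposition 7.** *Apart from the class of $A$ in $H_1(L)$, the homology of $L$ is $H_r(L)=\operatorname{coker}\mu_r$. This space has weight $-r$.*

*Proof.* By (2), the subspace $K=\Lambda X\oplus(Y\wedge\Lambda X)$ is a subcomplex of the Chevalley–Eilenberg complex $\Lambda L=\Lambda\mathfrak f\otimes\Lambda X$. Filter both complexes by allowing at most $r$ factors from $X$. This is the Hochschild–Serre filtration [14].

The $r$th graded piece of $\Lambda L$ is the Chevalley–Eilenberg complex of $\mathfrak f$ with coefficients in $M=\Lambda^r(L/\mathfrak f)$. The $r$th graded piece of $K$ is its subcomplex $Y\otimes M\to M$. Since $\mathfrak f$ is free on $Y$, the sequence
$$0\to U(\mathfrak f)\otimes Y\to U(\mathfrak f)\to\mathbb R\to0$$
is a free resolution. So the inclusion of graded pieces is a quasi-isomorphism [13, Ch. 7]. The filtrations are bounded below and exhaustive, so $K$ computes $H_*(L)$.

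Finally, $K$ is the direct sum of $\mathbb RA$ and the complexes
$$A\wedge\Lambda^{r+1}X\to X'\wedge\Lambda^rX\to\Lambda^rX\qquad(r\ge0).$$
Their differentials are $\pm\iota$ and $\pm\mu_r$. Apply Lemma 6. ∎

## 3. Lowering operators

Write $\partial=\operatorname{ad}A$. Let $\hat{\mathfrak n}\subset\hat L$ be the ideal generated by the $B_i$, and put $\mathfrak n=\hat{\mathfrak n}/\mathcal I$. Thus $L=\mathbb RA\ltimes\mathfrak n$.

By Lazard elimination [12], $\hat{\mathfrak n}$ is free on the elements $\partial^jB_i$ with $j\ge0$. Define derivations of $\hat{\mathfrak n}$ by
$$D_i(\partial^jB_l)=\delta_{il}\,j\,\partial^{j-1}B_l .$$
They commute and have weight $-1$. Checking on generators gives $[D_i,\partial]=\nu_i$, where $\nu_i$ is the derivation that counts the letters $B_i$.

As an ideal of $\hat{\mathfrak n}$, $\mathcal I$ is generated by the elements $\partial^jv$ with $v$ of weight at most $-2$. We have
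$$D_i\partial^jv=\partial^jD_iv+j\,\partial^{j-1}\nu_iv\in\mathcal I .$$
So the $D_i$ descend to $\mathfrak n$.

For a nonempty set $S$ of indices, a subscript $S$ denotes the multilinear part in which $B_i$ occurs exactly once for each $i\in S$, and no other $B_i$ occurs.

**Theorem 8.** *If $u\in\mathfrak n_S$ and $D_iu=0$ for all $i\in S$, then $u\in X_S$.*

We prove a stronger statement by induction. Let $M=\bigoplus M_w$ be a graded space with commuting operators $D_i$ of weight $-1$, for $i\in S$. Its Koszul complex is $M\otimes\Lambda(e_i:i\in S)$, with differential
$$m\otimes\omega\mapsto\sum_iD_im\otimes e_i\wedge\omega .$$
Let $\mathcal H^j(M)_w$ be the cohomology at $M_w\otimes\Lambda^j$, and put
$$\operatorname{reg}M=\sup\{w:\mathcal H^j(M)_w\ne0\text{ for some }j\}.$$
This is a dual form of Castelnuovo–Mumford regularity. Bounding regularity along a complex, as we do below, is a standard device in commutative algebra; compare [15].

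A short exact sequence $0\to M'\to M\to M''\to0$ gives exact sequences
$$\mathcal H^j(M')_w\to\mathcal H^j(M)_w\to\mathcal H^j(M'')_w\to\mathcal H^{j+1}(M')_{w-1}.$$
Therefore
$$\operatorname{reg}M\le\max(\operatorname{reg}M',\operatorname{reg}M''),\qquad
\operatorname{reg}M''\le\max(\operatorname{reg}M,\operatorname{reg}M'+1). \tag{3}$$

*Proof of Theorem 8.* The joint kernel of the $D_i$ is $\mathcal H^0(\mathfrak n_S)$. By Lemma 5 it therefore suffices to prove
$$\operatorname{reg}\mathfrak n_S\le-1 .$$
We use induction on $k=|S|$.

Let $C=(\Lambda\mathfrak n)_S$ be the multilinear part of the Chevalley–Eilenberg complex of $\mathfrak n$:
$$0\to C_k\to\dots\to C_2\to C_1=\mathfrak n_S\to0 .$$
The derivations $\partial$ and $D_i$ act on $C$ by chain maps, and $[D_i,\partial]=1$ on $C$ for each $i\in S$.

*Step 1: the terms.* The space $C_r$ is the direct sum of the products $\mathfrak n_{S_1}\otimes\dots\otimes\mathfrak n_{S_r}$ over the partitions of $S$ into $r$ blocks. The operator $D_i$ acts only on the factor whose block contains $i$. So the Koszul complex of such a product is the tensor product of the Koszul complexes of its factors. The Künneth formula and the induction hypothesis give
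$$\operatorname{reg}C_r\le-r\qquad(r\ge2). \tag{4}$$
This is vacuous when $k=1$.

*Step 2: the homology.* Put $H_r=H_r(C)$. The complex $(\Lambda L)_S=C\oplus(A\wedge C)$ is, up to sign, the mapping cone of $\partial:C\to C$. Hence $H_r/\partial H_r$ embeds in $H_r(L)_S$, which has weight $-r$ by Proposition 7.

The space $C_r$ has no weight below $-r$. Let $W$ be the weight $-r$ part of $H_r$. It follows that $H_r=\bigoplus_j\partial^jW$ and $D_iW=0$. For $v\in W$ we then have $D_i\partial^jv=j\,\partial^{j-1}v$, which also shows that $\partial^j$ is injective on $W$. Thus
$$H_r\cong W\otimes\mathbb R[t],\qquad\text{with every }D_i\text{ acting as }d/dt .$$
The Koszul differential is $d/dt$ times exterior multiplication by $e=\sum_ie_i$. Choose a basis of the span of the $e_i$ that contains $e$. Since $d/dt$ is surjective and its kernel is the constants, the cohomology is $W\otimes\Lambda(\mathbb R^{k-1})$. Hence
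$$\operatorname{reg}H_r\le-r\qquad(r\ge1). \tag{5}$$

*Step 3: descent.* Let $Z_r\subset C_r$ be the cycles and $Z_r^0\subset Z_r$ the boundaries. There are exact sequences
$$0\to Z_r^0\to Z_r\to H_r\to0,\qquad 0\to Z_r\to C_r\to Z^0_{r-1}\to0 .$$
Suppose that $\operatorname{reg}Z_r^0\le-r$. This holds for $r=k$, since $Z_k^0=0$. The first sequence, with (3) and (5), gives $\operatorname{reg}Z_r\le-r$. If $r\ge2$, the second sequence, with (3) and (4), gives $\operatorname{reg}Z^0_{r-1}\le-(r-1)$.

Descending to $r=1$ gives $\operatorname{reg}Z_1\le-1$. Since $Z_1=\mathfrak n_S$, the induction is complete. ∎

## 4. Proof of Theorem 1

### Symbols

Let $T=\frac12\langle p,p\rangle$ for a constant symmetric bilinear form, not necessarily definite. The space $\mathfrak n_S$ is spanned by iterated brackets of elements $\partial^jB_i$, one for each $i\in S$.

To each such bracket attach a polynomial in variables $t_i$ and $s_{ij}=s_{ji}$ ($i\ne j$) by the rules
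$$\sigma(\partial^jB_i)=t_i^j,\qquad
\sigma([u,v])=\sum_{i\in S_1,\ j\in S_2}s_{ij}\Big(\frac{\partial}{\partial t_i}-\frac{\partial}{\partial t_j}\Big)\big(\sigma(u)\sigma(v)\big), \tag{6}$$
where $S_1$ and $S_2$ are the index sets of $u$ and $v$. The Leibniz rule gives, by induction,
$$u(T;V)=\sigma(u)\big(t_i=\langle p,\nabla_i\rangle,\ s_{ij}=\langle\nabla_i,\nabla_j\rangle\big)\prod_{i\in S}V_i , \tag{7}$$
where $\nabla_i$ differentiates only $V_i$.

In Euclidean $\mathbb R^d$ with $V_i=e^{\kappa_i\cdot q}$, the right side of (7) is $\sigma(u)(\kappa_i\cdot p,\ \kappa_i\cdot\kappa_j)\prod V_i$. For $d\ge|S|$ these arguments range over a set with nonempty interior. Consequently $\sigma$ is a well-defined linear map on $\mathfrak n_S$, and for $d\ge|S|$,
$$\sigma(u)=0\iff u(T;V)=0\text{ for all potentials on Euclidean }\mathbb R^d . \tag{8}$$

Three more facts follow from (6) by induction.

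- If $u$ has weight $w$, then $\sigma(u)$ is homogeneous of degree $w+1$ in $t$.
- Every monomial of $\sigma(u)$ has the form $t^\alpha\prod_{ij\in\tau}s_{ij}$, where $\tau$ is a tree with vertex set $S$.
- The operator in (6) commutes with every $\partial/\partial t_i$, so
$$\sigma(D_iu)=\partial\sigma(u)/\partial t_i . \tag{9}$$

### Weight $-1$

**Lemma 9.** *The map $\sigma$ is injective on $X_S$.*

*Proof.* Let $\mathcal A$ be the unital tensor algebra of the vector space $X$, and let $\mathfrak g\subset\mathcal A$ be the free Lie algebra on $X$. Let $J$ be the *left* ideal of $\mathcal A$ generated by the elements $yz+zy-y*z$, for $y,z\in X$.

We claim that $\mathfrak g\cap J=0$. The part of highest tensor degree $n$ of a nonzero element of $J$ has $n\ge2$ and is symmetric in its last two factors. It is therefore killed by the map
$$x_1\cdots x_n\mapsto[x_1,[\dots,[x_{n-1},x_n]\dots]].$$
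By the Dynkin–Specht–Wever theorem [12], this map multiplies Lie elements of degree $n$ by $n$. This proves the claim.

Both $\mathfrak g$ and $J$ are graded by the number of letters $B_i$. Pass to the quotient by all terms with more than $|S|$ letters, keeping the same notation. All spaces are now finite-dimensional, and still $\mathfrak g\cap J=0$.

Put $Q=\mathcal A/J$. The map $g\mapsto g+J$ from the group $\exp\mathfrak g$ to $Q$ has injective differential at $1$. It therefore embeds a neighbourhood of $1$ as a submanifold $\Sigma\subset Q$. For $y\in X$ define a tangent vector field on $\Sigma$ by
$$\xi_y(g+J)=gy+J .$$
Its integral curves are $ge^{ty}+J$. So the directional derivative of $\xi_z$ along $\xi_y$, taken in the vector space $Q$, is $\nabla_{\xi_y}\xi_z=gyz+J$. Since $J$ is a left ideal,
$$\nabla_{\xi_y}\xi_z+\nabla_{\xi_z}\xi_y=\xi_{y*z}\quad\text{on }\Sigma. \tag{10}$$

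Now take the configuration space $Q\times Q^*$, with coordinates $(q,\eta)$ and indefinite kinetic energy $T=p_q\cdot p_\eta$. A vector field $\xi$ on $Q$ gives a potential $V_\xi=\eta\cdot\xi(q)$, and
$$\{\{T,V_\xi\},V_\zeta\}=V_{\nabla_\xi\zeta+\nabla_\zeta\xi}.$$
Extend the fields $\xi_{B_i}$ smoothly to a neighbourhood of $1+J$ in $Q$, and let $V_i$ be the corresponding potentials.

Derivatives along tangent fields depend only on values on $\Sigma$. By (10) and induction, each $x\in X_S$ therefore satisfies $x(T;V)=V_\xi$ for some extension $\xi$ of $\xi_x$. If $x\ne0$, then $\xi_x(1+J)=x+J\ne0$, because $X\subset\mathfrak g$. So $x(T;V)\ne0$, and (7) gives $\sigma(x)\ne0$. ∎

### All weights

**Proposition 10.** *The map $\sigma$ is injective on $\mathfrak n_S$.*

*Proof.* Its kernel is graded by weight, and it is stable under the $D_i$ by (9). A nonzero homogeneous element of least weight in the kernel would be killed by every $D_i$. It would lie in $X_S$ by Theorem 8, contradicting Lemma 9. ∎

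Let $u\in\mathfrak n$ have degree $k_i$ in each $B_i$. Replace $B_i$ by a sum of $k_i$ new letters and keep the multilinear part $\tilde u$, the *polarization* of $u$. Identifying the new letters with the old ones sends $\tilde u$ to $(\prod k_i!)\,u$. So Proposition 10 gives
$$u\ne0\ \Longrightarrow\ \sigma(\tilde u)\ne0 . \tag{11}$$

*Proof of Theorem 1.* Suppose $u(T;V)=0$ for all potentials on the given manifold. By scaling $p$ and each $V_i$, we may assume that $u$ is homogeneous in every letter. It is not a multiple of $A$, so it lies in $\mathfrak n$. Its polarization $\tilde u$ also vanishes for all potentials.

Choose coordinates in which the metric is Euclidean at $q=0$. The canonical substitution $(q,p)\mapsto(\varepsilon q,p/\varepsilon)$ turns $T$ into $\varepsilon^{-2}T_\varepsilon$, where $T_\varepsilon=\frac12g^{ij}(\varepsilon q)p_ip_j$. Since $\tilde u$ is homogeneous in $A$, we get $\tilde u(T_\varepsilon;V)=0$ at $q=0$ for all germs of potentials. Letting $\varepsilon\to0$ gives the same identity in Euclidean space, at every point by translation. This contradicts (8) and (11).

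The value of $u(T;V)$ at a point depends on finitely many derivatives of the potentials. So polynomials suffice in Euclidean space.

Finally, apply what we have proved to the component of $u$ of highest weight. Its nonzero classical value is the part of $u(T;V)$ of top degree in $p$. It is also the principal symbol of $u(\frac12\Delta;V)$. So both are nonzero. ∎

## 5. Proof of Theorem 2

The idea is to send the particles to infinity along complex null directions, so that only the interactions along a prescribed tree survive.

The quantum statement follows from the classical one by taking principal symbols, as above. Suppose that $u(T;V)=0$ on an open set. By analyticity this holds at all collision-free configurations. Moving the particles far apart shows that the coefficient of $A$ in $u$ is zero.

Let $u_k\ne0$ be the component of $u$ with the least number $k$ of letters $B$. Thus $1\le k<N$. By (11),
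$$\sigma(\tilde u_k)=\sum_{\tau,\alpha}c_{\tau,\alpha}\,t^\alpha\prod_{ij\in\tau}s_{ij}$$
has a nonzero coefficient $c_{\tau_0,\alpha_0}$. Here $\tau$ runs over trees on $\{1,\dots,k\}$.

**Step 1: a null configuration.** Number the particles $0,\dots,N-1$. Root $\tau_0$ at the vertex $1$, let $\pi(i)$ be the parent of $i$, and put $\pi(1)=0$. Call the $k$ pairs $\{i,\pi(i)\}$ *bonds*.

Extend the dot product complex-bilinearly. The null cone $\mathcal N=\{n\in\mathbb C^3:n\cdot n=0\}$ is irreducible. It contains $n_\pm=(1,\pm\sqrt{-1},0)$, and $n_+\cdot n_-=2$.

For $n=(n_1,\dots,n_k)\in\mathcal N^k$ and $\lambda\in\mathbb R^k$, put
$$z_0=0,\qquad z_i=z_{\pi(i)}+\lambda_in_i\quad(1\le i\le k).$$
Call $n$ *generic* if all $n_i\neq0$ and, at $\lambda=(1,\dots,1)$, the vector $z_i-z_j$ is non-null for every pair in $\{0,\dots,k\}$ that is not a bond.

Such a difference is a signed sum of at least two distinct $n_l$. Its square is not identically zero: take two of them to be $n_+$ and $n_-$, and the rest to be zero. Hence the generic tuples are Zariski dense in the irreducible variety $\mathcal N^k$.

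Fix a generic $n$. Choose $z_{k+1},\dots,z_{N-1}\in\mathbb C^3$ so that no further difference is null. For $\lambda$ near $(1,\dots,1)$, the null differences are then exactly the bonds.

**Step 2: the limit.** The linear forms
$$\ell_i(y)=n_i\cdot(y_i-y_{\pi(i)}),\qquad y\in\mathbb C^{3N},\quad 1\le i\le k,$$
are independent. Choose $y^0$ with all $\ell_i(y^0)=1$. Put $q=Rz+y$, with $R$ large and real, $y$ in a small complex ball about $y^0$, and $\lambda$ in a small ball about $(1,\dots,1)$. Then
$$(q_i-q_j)\cdot(q_i-q_j)=
\begin{cases}2R\lambda_i\ell_i(y)+O(1)&\text{if }j=\pi(i),\\
R^2(z_i-z_j)\cdot(z_i-z_j)+O(R)&\text{if }\{i,j\}\text{ is not a bond.}\end{cases}$$

The set of complex configurations on which no such square vanishes is connected. The potential continues analytically along every path in it, and the identity $u(T;V)=0$ continues with it. Our set of parameters $(R,\lambda,y)$ is convex, so we may fix one continued branch on it.

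Let $\gamma$ be the smallest exponent in $\phi$, and put $f(t)=t^{-\gamma/2}$ near $t=1$. The non-bond terms of $V$ are $O(R^{-\gamma})$. Hence, as $R\to\infty$,
$$R^{\gamma/2}\,V(Rz+y)\ \longrightarrow\ V_\infty(y)=\sum_{i=1}^k\omega_i\lambda_i^{-\gamma/2}f(\ell_i(y)),$$
with constants $\omega_i\ne0$ that do not depend on $\lambda$ or $y$. The convergence is uniform and the functions are holomorphic in $y$, so all derivatives converge as well.

Brackets commute with translation in $q$. Multiply $u(T;V)=0$ by $R^{k\gamma/2}$ and let $R\to\infty$. The components with more than $k$ letters $B$ disappear, leaving $u_k(T;V_\infty)=0$.

This is a polynomial identity in the independent quantities $\lambda_i^{-\gamma/2}$. Its multilinear coefficient gives
$$\tilde u_k\big(T;f(\ell_1),\dots,f(\ell_k)\big)=0 . \tag{12}$$

**Step 3: isolating the tree.** Apply (7) to (12) at $y=y^0$, with $\langle p,p'\rangle=\sum p_i\cdot p_i'/m_i$. The quantities $\langle p,\nabla\ell_i\rangle$ are independent linear forms in $p$. Taking the coefficient of their monomial with exponent $\alpha_0$ gives
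$$\sum_\tau c_{\tau,\alpha_0}\,\beta_\tau\prod_{ij\in\tau}\langle\nabla\ell_i,\nabla\ell_j\rangle=0,
\qquad\beta_\tau=\prod_if^{(\alpha_{0,i}+\deg_\tau i)}(1). \tag{13}$$
The numbers $\beta_\tau$ are nonzero and do not depend on $n$. So (13) is a polynomial identity in $n$. It holds for generic $n$, and hence on all of $\mathcal N^k$.

For $i\ne j$, the product $\langle\nabla\ell_i,\nabla\ell_j\rangle$ equals $\pm n_i\cdot n_j/m_l$ if the two bonds share a particle $l$, and it is zero otherwise. They share a particle exactly when $ij$ is an edge of $\tau_0$, or when $i$ and $j$ have the same parent.

Choose $n_i=n_+$ or $n_i=n_-$ according to the parity of the depth of $i$ in $\tau_0$. The product then vanishes for vertices with the same parent, and it is nonzero on the edges of $\tau_0$. Only $\tau=\tau_0$ survives in (13). Therefore $c_{\tau_0,\alpha_0}=0$, a contradiction. ∎

## 6. Proof of Theorem 3

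**(a)** By Theorem 1, the ideal of identities is $\mathcal I$. Homogeneous elements generate it minimally exactly when they form a basis of $\mathcal I/[\hat L,\mathcal I]$. Hopf's formula identifies this space with $H_2(L)$. It sends a cycle $x\wedge y$ to the bracket of any lifts of $x$ and $y$.

By Proposition 7, $H_2(L)$ is the quotient of $X\otimes X$ by the relations
$$x\otimes y=-y\otimes x,\qquad (z*x)\otimes y=(z*y)\otimes x .$$

For monomials $x,y$, join the roots of their binary trees by an edge directed from $x$ to $y$. This identifies the monomial basis of $X\otimes X$ with the isomorphism classes of trees that have vertex degrees 1 and 3 and one marked directed edge. The first relation says that reversing the edge changes the sign. The second says that edges leaving the same vertex give the same class.

Colour the vertices of a tree alternately black and white. By connectedness, all black-to-white edges give one class, and all white-to-black edges give its negative. If an automorphism exchanges the colours, this class is zero. Otherwise it is nonzero, since assigning $\pm1$ to the two kinds of edge defines a functional that respects the relations.

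An automorphism of a finite tree either fixes a vertex or reverses an edge. It exchanges the colours exactly in the second case. So $H_2(L)$ has one basis element for each admissible tree. Choosing the marked edge at a leaf gives the representative $B\wedge x_\tau$.

**(b)** By (a), it suffices to show that no nonzero element of $U(L)$ acts as zero on all the modules $\mathbb R[q_1,\dots,q_d]$, where $A$ acts by $\frac12\Delta$ and $B$ by a polynomial $V$. This family is closed under tensor products: use the potential $V(q)+V'(q')$.

Suppose that $v\ne0$ acts as zero on all of them and has least Poincaré–Birkhoff–Witt degree $m$. Taking $V=0$ and applying $v$ to $1$ shows that $v$ has no constant term. Let $\delta$ be the coproduct of $U(L)$. Then
$$\delta v-v\otimes1-1\otimes v\ \in\ U_{<m}\otimes U_{<m}$$
acts as zero on every tensor product of two of our modules.

By minimality, $U_{<m}$ acts faithfully on the direct sum of the family. So this tensor is zero. Thus $v$ is primitive and lies in $L$, which contradicts Theorem 1. ∎

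## 7. Proof of Theorem 4

On a classical system, the method has order $r$ exactly when the Hamiltonian vector fields of the functions $E_n(T;V)$ vanish for $n\le r$. On a quantum system, it has order $r$ exactly when the operators $E_n(\frac i2\Delta;-iV)$ vanish for $n\le r$. So item 1 implies item 2, which implies items 3, 4 and 5.

Conversely, suppose $E_n\ne0$ for some $n\le r$. Each of its terms has at most $\lceil r/2\rceil$ letters $B$.

In the quantum cases, the principal symbol is a nonzero constant times the classical value of the highest-weight component of $E_n$. By Theorems 1 and 2, this value is nonzero for some polynomial $V$, and for the given $N$-body problem.

In the classical cases we must show that $E_n(T;V)$ is not constant. This is clear for $n=1$, so let $n\ge2$. Then $E_n\in\mathfrak n$. On multilinear elements $\sigma(\partial u)=(\sum t_i)\,\sigma(u)$, so (11) shows that $\partial$ is injective on $\mathfrak n$. Apply Theorem 1 or Theorem 2 to $\partial E_n\ne0$, which has no more letters $B$ than $E_n$. It gives $\{T,E_n(T;V)\}\ne0$, as required.

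Finally, consider the simply connected nilpotent Lie group whose Lie algebra is $L$ modulo brackets of length greater than $r$. The one-parameter subgroups $e^{\mathbb RA}$ and $e^{\mathbb RB}$ generate this group, because $A$ and $B$ generate its Lie algebra. Hence every value of $(E_1,\dots,E_r)$ is attained. ∎

The proof of the equivalence uses only that the $E_n$ lie in $L$. It therefore applies equally to methods with modified potentials. We do not claim that the bounds on the dimension and on $N$ are optimal.
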